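\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mch}{M_{\mathrm{ch}}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{WHITE DWARFS AT EVERY SPEED OF ROTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steady rotating white dwarf is a compactly supported solution of the Euler-Poisson system with Chandrasekhar's equation of state. Strauss and Wu found a connected set of such stars of fixed mass, along which either the densities or the supports become unbounded. We prove that the densities are always bounded, and that the connected component of the non-rotating star contains a star for every speed of rotation. Our decay condition on the angular velocity is weaker than theirs and is optimal. If the mass may vary, the component reaches every mass, even above the Chandrasekhar limit. We also treat uniform rotation. In that case we prove that the non-rotating star is connected to a star that rotates at break-up speed.
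\end{abstract}

\maketitle

\section{Introduction}
A white dwarf is held up against its own gravity by the pressure of degenerate electrons. At rest it is spherical, and its mass lies below the Chandrasekhar limit $\Mch$. In this paper we spin such a star about a fixed axis, without changing its mass, and determine how far the resulting steady states can be continued.

With the physical constants normalized, the pressure $p$ and the enthalpy $h$ are
\begin{equation}\label{eos}
p(\rho)=\int_0^{\rho^{1/3}}\frac{\sigma^4}{\sqrt{1+\sigma^2}}\,d\sigma,\qquad h(\rho)=\sqrt{1+\rho^{2/3}}-1 .
\end{equation}
The gas turns about the $x_3$-axis with angular velocity $\kappa\omega(r)$, where $r=\sqrt{x_1^2+x_2^2}$. The profile $\omega$ is a given continuous function on $[0,\infty)$, and $\kappa$ measures the speed. We write
$$U=U_\rho=\frac1{|\cdot|}*\rho,\qquad j(r)=\int_0^r s\omega^2(s)\,ds,\qquad J(r)=\int_r^\infty s\omega^2(s)\,ds .$$
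The steady Euler-Poisson equations reduce to $\nabla p(\rho)=\rho\nabla(U+\kappa^2j)$. They are satisfied if, for some constant $\alpha$,
\begin{equation}\label{main eq}
\rho=h^{-1}\big([U+\kappa^2j(r)+\alpha]_+\big)\ \text{ in }\real^3,\qquad \int_{\real^3}\rho\,dx=M .
\end{equation}
By a \emph{solution} we mean a triple $(\rho,\kappa,\alpha)\in C^1_c(\real^3)\times\real^2$ that satisfies \eqref{main eq}, with $\rho$ axisymmetric and even in $x_3$. The space $C^1_c$ has its usual direct limit topology.

Non-rotating white dwarfs were studied by Chandrasekhar \cite{Ch} and by Lieb and Yau \cite{LY}. Rotating ones were found variationally by Auchmuty and Beals \cite{AB} and by Friedman and Turkington \cite{FT}, and for slow rotation by Jang and Makino \cite{JM}. Auchmuty \cite{Au} obtained global branches of rotating stars whose density need not vanish at the boundary. The closest work to ours is that of Strauss and Wu \cite{SW}, which builds on \cite{SW1}. They assume that $J$ is finite, that $rJ(r)\to0$ as $r\to\infty$, and that $\omega$ is not compactly supported. They construct a connected set of solutions, containing the non-rotating one, on which either the densities or the supports are unbounded. Their theorem does not decide between the two alternatives. Nor does it assert that $\kappa$ becomes large.

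Our goal is to settle both points. We only assume that
\begin{equation}\label{cond}
s\omega^2(s)\in L^1(0,\infty),\qquad \liminf_{r\to\infty}\,rJ(r)=0 .
\end{equation}

\begin{theorem}\label{thm: main}
Let $0<M<\Mch$ and assume \eqref{cond}. Let $\K$ be the connected component of the non-rotating star in the set of solutions of mass $M$. Then $\K$ has the following three properties.
\begin{itemize}
\item $\K$ contains a solution for every $\kappa\in\real$.
\item The densities on $\K$ are bounded by a constant that depends only on $M$.
\item If $\omega$ is not compactly supported, then as $|\kappa|\to\infty$ along $\K$,
$$\inf\{r(x)\ |\ \rho(x)>0\}\to\infty\qquad\text{and}\qquad \|\rho\|_\infty\to0 .$$
If $\omega$ is compactly supported, the supports are uniformly bounded.
\end{itemize}
\end{theorem}

Thus in the theorem of \cite{SW} it is always the supports, and never the densities, that become unbounded. The second condition in \eqref{cond} is optimal. Whenever it fails, $\omega$ can be altered on a bounded interval so that the speeds, the densities and the supports are all bounded on $\K$ (Theorem \ref{thm: sharp}). We also connect the non-rotating stars to rotating stars of any mass whatsoever (Theorem \ref{thm: mass}).

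For uniform rotation $j$ is unbounded, and \eqref{main eq} can only be imposed out to the equator of the star. Uniformly rotating stars are studied in \cite{Li,CL,CW}. Wu \cite{Wu} asked whether global continuation is possible for them. For white dwarfs we answer this question and identify a limiting star. Stated informally, the result is as follows.

\begin{theorem}\label{thm: informal}
For each $0<M<\Mch$ there is a compact connected set of uniformly rotating white dwarfs of mass $M$ that contains both the non-rotating star and a star at break-up speed. On the equator of the latter, the centrifugal force exactly cancels gravity and the surface has a sharp edge.
\end{theorem}

Section 2 collects the known results that we use. In Section 3 we prove that every star is oblate. Section 4 contains the a priori bounds. The density is bounded by combining the virial identity with the sharp inequality that defines $\Mch$. The main difficulty is the radius, because \eqref{cond} gives no pointwise control of $\omega$ and does not obviously exclude thin rings far from the axis. We show that there are arbitrarily large radii at which no star of bounded speed can have its equator. The proof uses moving planes \cite{GNN} in integral form \cite{CLO}. The rotation has the wrong sign for that method, and we compensate for it with the attraction of the far half of the star.

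In Section 5 these radii serve as barriers in a degree argument, which proves Theorem \ref{thm: main}. In Section 6 we prove Theorem \ref{thm: informal}. The key there is that the density is a convex function of $r^2$. Like the nodal properties in \cite{Ra}, this property cannot be lost along the branch.

\section{Preliminaries}
Let $f(t)=h^{-1}(t_+)=(2t_++t_+^2)^{3/2}$. This function is $C^1$ and convex, and $f''>0$ on $(0,\infty)$. For $t\ge0$ put $q(t)=f(t)/t=t^{1/2}(2+t)^{3/2}$. For $t\ge0$ and $c\ge1$ we have
\begin{equation}\label{fq}
\begin{gathered}
t^{3/2}\le f(t)\le(1+t)^3,\qquad f(t/2)\ge f(t)/8,\\
f'(t)\le3q(t),\qquad q(ct)\ge c^{1/2}q(t).
\end{gathered}
\end{equation}
We shall use three known results.

\smallskip
(A) \cite{Ch,LY}. The Chandrasekhar mass is the largest constant for which
\begin{equation}\label{HLS}
D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\le\frac34\Big(\frac{\int\rho\,dx}{\Mch}\Big)^{2/3}\int\rho^{4/3}dx
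\end{equation}
holds for all $\rho\ge0$. A radial solution $(\rho_0,0,\alpha_0)$ of mass $M$ exists if and only if $0<M<\Mch$, and it is unique. We denote its radius by $R_0$ and put $u_0=U_{\rho_0}+\alpha_0$. Thus $\alpha_0=-M/R_0$.

\smallskip
(B) \cite[Lemma 4.3]{SW}. Let $\eta\in C_c(\real^3)$ be axisymmetric and even in $x_3$. If $\eta=f'(u_0)(U_\eta+\gamma)$ for some constant $\gamma$ and $\int\eta\,dx=0$, then $\eta=0$.

\smallskip
(C) \cite{LS,Ra}. Let $X$ be a Banach space, let $\T:X\times[0,\infty)\to X$ be continuous and compact, and let $\cO\subset X\times[0,\infty)$ be relatively open. Let $\Sigma$ be the set of $(\rho,\tau)\in\cO$ with $\rho=\T(\rho,\tau)$. Suppose that $(\rho_0,0)$ is the only point of $\Sigma$ with $\tau=0$, that $\T(\cdot,0)$ is differentiable at $\rho_0$, and that $1$ is not an eigenvalue of the derivative. Then the component of $\Sigma$ that contains $(\rho_0,0)$ is not compact.

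\smallskip
Our estimates apply to a larger class than the solutions. Let $\Psi$ be a nonincreasing, locally Lipschitz function on $[0,\infty)$. Let $\rho\in C_c(\real^3)$ be nonzero, axisymmetric and even in $x_3$. We call $(\rho,\Psi)$ an \emph{equilibrium} if
\begin{equation}\label{equil}
\rho=f(u)\ \text{ in }\real^3,\qquad\text{where } u=U-\Psi(r).
\end{equation}
A solution is an equilibrium with $\Psi=-\alpha-\kappa^2j$. For any equilibrium, $U$ is $C^1$, $\rho$ is Lipschitz, and $\nabla\rho=\beta\nabla u$ almost everywhere, where
\begin{equation}\label{beta}
\beta=f'(u)=3|\rho|^{1/3}\sqrt{1+|\rho|^{2/3}} .
\end{equation}
Letting $x_3\to\infty$ in \eqref{equil}, we see that $\Psi\ge0$. Hence
\begin{equation}\label{rhoU}
\rho\le f(U)\le(1+\|U\|_\infty)^3 .
\end{equation}
For a solution it also follows that $\Psi(r)=\Psi(\infty)+\kappa^2J(r)\ge\kappa^2J(r)$.

Next we record some facts about reflections. Fix $k$ and $t$. Let $x^t$ be the reflection of $x$ in the plane $\{x_k=t\}$, and let $G_t(x,y)=|x-y|^{-1}-|x-y^t|^{-1}$. For $x_k>t$,
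\begin{equation}\label{refl}
U(x^t)-U(x)=\int_{y_k>t}G_t(x,y)\big(\rho(y^t)-\rho(y)\big)\,dy .
\end{equation}
For $x_k,y_k>t$ and $d>0$ we have
\begin{equation}\label{G}
G_t(x,y)\ge\frac{2(x_k-t)(y_k-t)}{|x-y^t|^3},\qquad \int_{t<y_k<t+d}G_t(x,y)\,dy\le4\pi d\,(x_k-t).
\end{equation}
The first bound follows from $|x-y^t|^2-|x-y|^2=4(x_k-t)(y_k-t)$. The second holds because the integral of $G_t(x,\cdot)$ over a plane of constant $y_k$ equals $4\pi\min(x_k-t,y_k-t)$. The quotient
$$W_t(x)=\frac{U(x^t)-U(x)}{x_k-t}$$
is continuous in $(t,x)$ if we give it the value $-2\pa_kU$ on the plane $x_k=t$.

For $k=2,3$ let $\Omega_k=\{x_1>0,\ x_k>0\}$. Let $\Gamma_k(x,y)$ be the odd extension of the Newtonian kernel, that is, the alternating sum of $|x-y'|^{-1}$ over the four points $y'$ obtained from $y$ by changing the signs of $y_1$ and $y_k$. We use the same symbol for the integral operator on $\Omega_k$. Thus $\frac1{|\cdot|}*F=\Gamma_kF$ in $\Omega_k$ whenever $F$ is odd in $x_1$ and in $x_k$. The alternating sum is the integral of $\frac34(a+b+c)^{-5/2}$ over $(x_1-y_1)^2<a<(x_1+y_1)^2$ and $(x_k-y_k)^2<b<(x_k+y_k)^2$, where $c$ is the squared difference of the remaining coordinates. Hence for $x,y\in\Omega_k$,
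\begin{equation}\label{Gamma}
\frac{12\,x_1x_ky_1y_k}{(|x|+|y|)^5}\le\Gamma_k(x,y)<G_0(x,y),
\end{equation}
where $G_0$ refers to the plane $\{x_k=0\}$.

With $\beta$ given in terms of $\rho$ by \eqref{beta}, we define $A_k=\beta^{1/2}\,\Gamma_k\,\beta^{1/2}$ on $L^2(\Omega_k)$. This operator is compact and symmetric and has a nonnegative kernel. Its norm is continuous under uniform convergence of densities with supports in a fixed ball.

\begin{lemma}\label{lem: A}
Let $\rho$ be the density of an equilibrium, let $F$ be continuous on $\overline{\Omega}_k$, and let $E=F-\Gamma_k(\beta F)$.
\begin{enumerate}[(i)]
\item If $E>0$ in $\Omega_k$, then $\|A_k\|\ne1$. If also $F>0$ in $\Omega_k$, then $\|A_k\|<1$.
\item If $E\ge0$ and $\|A_k\|<1$, then $F\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(I-A_k)(\beta^{1/2}F)=\beta^{1/2}E$. The positive number $\|A_k\|$ is an eigenvalue with an eigenfunction $\varphi\ge0$, which vanishes wherever $\beta$ does. So
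$$(1-\|A_k\|)\int\varphi\beta^{1/2}F\,dx=\int\varphi\beta^{1/2}E\,dx,$$
which gives (i). In case (ii) the Neumann series yields $\beta^{1/2}F\ge0$, whence $F=E+\Gamma_k(\beta F)\ge0$.
\end{proof}

\section{Monotonicity of the Density}
The first lemma is classical and goes back to Lichtenstein \cite{Lic}. We include a proof, since it is the model for Proposition \ref{prop: radius}.

\begin{lemma}\label{lem: vertical}
Every equilibrium satisfies $\pa_3U<0$ for $x_3>0$.
\end{lemma}
\begin{proof}
Take $k=3$ and let the support of $\rho$ lie in the ball $B_R$. For $t>0$ let $\mu(t)$ be the minimum of $W_t$ over $\{r\le R,\ t\le x_3\le t+R\}$. It is a continuous function of $t$.

Suppose that $t\ge R$ or $\mu(t)\ge0$. Since $r(y^t)=r(y)$, equation \eqref{equil} gives $\rho(y^t)\ge\rho(y)$ for all $y_3>t$. Equality cannot hold identically, because a nonzero function of compact support is not symmetric about two parallel planes. By \eqref{refl} and \eqref{G}, $W_t>0$ on all of $\{x_3\ge t\}$.

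Thus $\mu$ is positive for $t\ge R$ and never vanishes. So $\mu(t)>0$ for all $t>0$, and $-2\pa_3U=W_t>0$ on each plane $x_3=t$.
\end{proof}

The next lemma says that on every sphere the density is largest at the equator. For other results on oblateness, see \cite{FT2,JM}. We write $e_1=(1,0,0)$.

\begin{lemma}\label{lem: oblate}
Every equilibrium satisfies $\|A_3\|<1$ and $u(x)\le u(|x|e_1)$ for all $x$. If $\Psi$ is constant, then $\rho$ is radial.
\end{lemma}
\begin{proof}
The function $Z=-\pa_3U$ is odd in $x_3$ and satisfies $Z=\frac1{|\cdot|}*(\beta Z)$. Hence
\begin{equation}\label{Z}
Z(x)=\int_{y_3>0}G_0(x,y)\beta(y)Z(y)\,dy\qquad\text{for }x_3>0 .
\end{equation}
By Lemma \ref{lem: vertical} and \eqref{Gamma}, $Z>\Gamma_3(\beta Z)>0$ in $\Omega_3$. So $\|A_3\|<1$ by Lemma \ref{lem: A}(i).

Now let $Y=x_3\pa_1-x_1\pa_3$. This generator of rotations commutes with the Newtonian potential. The functions $YU$ and $Y\rho$ are odd in $x_1$ and in $x_3$. In $\Omega_3$ we have
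$$Y\rho=\beta\Big(YU-\frac{x_1x_3}{r}\Psi'(r)\Big)\ge\beta\,YU .$$
Therefore $YU\ge\Gamma_3(\beta\,YU)$, and Lemma \ref{lem: A}(ii) gives $YU\ge0$ in $\Omega_3$. This means that $U$ is nonincreasing along each meridian from the equator to the pole. So is $-\Psi(r)$, and hence so is $u$. If $\Psi$ is constant, the same argument applies to $-YU$, so that $YU=0$.
\end{proof}

Consequently the number $R(\rho)=\max\{|x|\ |\ x\in\operatorname{supp}\rho\}$ is also the largest value of $r$ on the support, and $u(R(\rho)e_1)=0$. We call it the \emph{radius} of the star. It also follows from (A) that $(\rho_0,0,\alpha_0)$ is the only solution of mass $M<\Mch$ with $\kappa=0$.

\section{Bounds on the Density and the Radius}

\begin{lemma}\label{lem: density}
If $M<\Mch$, every equilibrium of mass $M$ satisfies $\|U\|_\infty+\|\rho\|_\infty\le C(M)$, where $C(M)$ does not depend on $\Psi$.
\end{lemma}
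\begin{proof}
We multiply $\nabla p(\rho)=\rho\nabla u$ by $x$ and integrate to get the virial identity
$$3\int p(\rho)\,dx=D(\rho)+\int\rho\,r\Psi'(r)\,dx\le D(\rho).$$
Since $\sigma^4/\sqrt{1+\sigma^2}\ge\sigma^3-\sigma^2$, we have $3p(\rho)\ge\frac34\rho^{4/3}-\rho$. By \eqref{HLS},
$$\frac34\Big(1-(M/\Mch)^{2/3}\Big)\int\rho^{4/3}dx\le M .$$
Splitting the convolution at any distance $\ell$, we get
$$\|U\|_\infty\le2\pi\ell^2\|\rho\|_\infty+(4\pi/\ell)^{1/4}\|\rho\|_{4/3}.$$
We optimize in $\ell$ and use \eqref{rhoU} to obtain
$$\|U\|_\infty\le C\|\rho\|_{4/3}^{8/9}\|\rho\|_\infty^{1/9}\le C\|\rho\|_{4/3}^{8/9}(1+\|U\|_\infty)^{1/3}.$$
This bounds $U$, and \eqref{rhoU} then bounds $\rho$.
\end{proof}

A star that avoids the axis satisfies a bound whatever its mass may be.

\begin{lemma}\label{lem: ring}
If an equilibrium of mass $M$ vanishes for $r<b$, where $b>0$, then
$$\|U\|_\infty\le\frac Mb\Big(2+\frac12\log\big(1+3b^3\|\rho\|_\infty/M\big)\Big).$$
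\end{lemma}
\begin{proof}
A ball of radius $s$ contains at most the fraction $s/b$ of any circle of radius at least $b$. So the mass $m(s)$ in $B_s(x)$ is at most $\min(\frac{4\pi}3\|\rho\|_\infty s^3,\,Ms/b,\,M)$. For $0<\ell\le b$ it follows that
$$U(x)=\int_0^\infty\frac{m(s)}{s^2}\,ds\le\frac{2\pi}3\|\rho\|_\infty\ell^2+\frac Mb\log\frac b\ell+\frac Mb .$$
We take $\ell=b(1+3b^3\|\rho\|_\infty/M)^{-1/2}$.
\end{proof}

We now come to the central estimate. A large star cannot have its equator at a place where the centrifugal force is weak in the sense of the following one-sided averages.

\begin{prop}\label{prop: radius}
There are absolute constants $0<\ep<1/32$ and $C_0$ with the following property. Let $(\rho,\Psi)$ be an equilibrium of mass $M$ that is supported in $\overline{B_R}$ and satisfies $u(Re_1)=0$. If
\begin{equation}\label{weak}
\Psi(r)-\Psi(R)\le\ep\frac{M}{R^2}(R-r)\qquad\text{for }R/2\le r\le R,
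\end{equation}
then $MR^3\le C_0$.
\end{prop}
\begin{proof}
We fix an integer $N$ such that $\sum_{n=1}^N1/n>16\cdot28800$, and we set $\Lambda=N^2$ and $\ep=(1536\pi\Lambda)^{-1}$. Let
$$g=\frac M{R^2},\qquad v=U-\Psi(R),\qquad z_s=(R-s)e_1,\qquad a(s)=v(z_s),\qquad a^*(d)=\max_{[0,d]}a .$$
Thus $a(0)=0$. By Lemma \ref{lem: vertical}, and because $U$ decreases in $r$ for $r\ge R$, we have $v\le a^*(d)$ on $\{r\ge R-d\}$. In particular $v\le0$ for $r\ge R$. Together with \eqref{weak} this gives
\begin{equation}\label{sandwich}
f\big(v-\ep g(R-r)_+\big)\le\rho\le f(v)\qquad\text{for }r\ge R/2 .
\end{equation}
Let $d_*>0$ be the largest $d\le R/8$ such that $d^2q(a^*(d))\le\Lambda$.

\smallskip
\emph{Step 1. A plane can be moved in to depth $d_*$.} We reflect in the plane $x_1=t=R-d$, where $0\le d\le d_*$. Let $\mu(d)$ be the minimum of $W_t$ over the box
$$P_d=\{t\le x_1\le R,\ |x_2|\le R,\ |x_3|\le R\}.$$
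Then $\mu$ is continuous. Moreover $\mu(0)>0$, since all the mass lies in $\{x_1\le R\}$.

Suppose that $d>0$ and $\mu(d)\ge0$. If $y\in\operatorname{supp}\rho$ and $y_1>t$, then $v(y^t)\ge v(y)$ and $r(y^t)\ge R-2d$. By \eqref{sandwich} and \eqref{fq},
$$\rho(y^t)\ge f\big(v(y)-2\ep gd\big)\ge\rho(y)-2\ep gd\,f'(a^*(d))\ge\rho(y)-6\ep g\Lambda/d .$$
The inequality between the two extreme terms is trivial off the support, so it holds throughout the slab $t<y_1<R$. For $y_1\ge R$ we have $\rho(y)=0$. Since $24\pi\ep\Lambda=1/64$, we deduce from \eqref{refl} and \eqref{G} that, for $x\in P_d$ with $x_1>t$,
$$U(x^t)-U(x)\ge I(x)-\frac g{64}(x_1-t),$$
where
$$I(x)=\int_{y_1<R-2d}\Big(\frac1{|x^t-y|}-\frac1{|x-y|}\Big)\rho(y)\,dy .$$
By \eqref{G} the last kernel is at least $2(x_1-t)(t-y_1)/|x-y|^3$. Half of the mass lies in $\{y_1\le0\}$, where $t-y_1\ge7R/8$ and $|x-y|\le3R$. So $I(x)\ge\frac7{216}g(x_1-t)\ge\frac g{32}(x_1-t)$, and therefore
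\begin{equation}\label{gain}
U(x^t)-U(x)\ge\tfrac12I(x)\ge\frac g{64}(x_1-t).
\end{equation}

Thus $\mu(d)\ge0$ implies $\mu(d)\ge g/64$. By continuity $\mu>0$ on $[0,d_*]$, and \eqref{gain} holds for all $0<d\le d_*$. In particular $a$ is increasing on $[0,d_*]$. Choosing $x=Re_1$ and $s=2d$ in \eqref{gain}, we also obtain
\begin{equation}\label{drop}
a(s)\ge\frac12\int_{y_1<R-s}\Big(\frac1{|z_s-y|}-\frac1{|Re_1-y|}\Big)\rho(y)\,dy\ge\frac{gs}{128}
\end{equation}
for $0<s\le2d_*$. The kernel in \eqref{drop} is positive.

\smallskip
\emph{Step 2. We claim that $d_*=R/8$.} Suppose not, and write $d=d_*$. Then $d^2q(a(d))=\Lambda$. We shall find a thin ring of matter whose attraction is too strong for \eqref{drop}.

As is customary in blow-up arguments, we choose $s_0\in[d,2d)$ to maximize $(2d-s)^2q(a(s))$ over $[d,2d]$. Put $a_0=a(s_0)$ and $\ell=d-s_0/2\le d/2$. Then $4\ell^2q(a_0)\ge\Lambda$, and $q(a(s))\le4q(a_0)$ for $d\le s\le s_0+\ell$. The same bound holds for $0\le s\le d$, because $a$ is increasing there. By \eqref{fq} and \eqref{sandwich},
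\begin{equation}\label{local}
a^*(s_0+\ell)\le16a_0,\qquad \rho\le64f(a_0)\ \text{ on }\{r\ge R-s_0-\ell\}.
\end{equation}

Let $\sigma=(600\,q(a_0))^{-1/2}$. Then $\ell\ge12N\sigma$ and $f(a_0)\sigma^2=a_0/600$. In the ball $B=B_\sigma(z_{s_0})$ the function $v+\frac{128\pi}3f(a_0)|x-z_{s_0}|^2$ is subharmonic by \eqref{local}. Hence the mean of $v$ over $B$ is at least $a_0-\frac{128\pi}{1800}a_0\ge\frac34a_0$. By \eqref{drop} we also have, in $B$,
$$\ep g(R-r)_+\le2\ep gs_0\le256\,\ep a_0\le a_0/4 .$$
Now \eqref{sandwich}, Jensen's inequality and \eqref{fq} give
$$\int_B\rho\,dx\ge\frac{4\pi}3\sigma^3f(a_0/2)\ge\frac{a_0\sigma}{1200}.$$

For $n=1,\dots,N$, let $B^{(n)}$ be the ball obtained by rotating $B$ about the $x_3$-axis until its center has traveled the arc length $4n\sigma$. These arcs have length at most $\ell/3\le R/48$, so the balls are disjoint. Each has the same mass as $B$. Let $s=s_0-\sigma$, and note that $s\ge\ell$. Every $y\in B^{(n)}$ satisfies
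$$y_1<R-s,\qquad|z_s-y|\le6n\sigma,\qquad|Re_1-y|\ge s\ge12n\sigma .$$
So \eqref{local} and \eqref{drop} imply
$$16a_0\ge a(s)\ge\frac12\sum_{n=1}^N\frac1{12n\sigma}\cdot\frac{a_0\sigma}{1200}=\frac{a_0}{28800}\sum_{n=1}^N\frac1n .$$
This contradicts the choice of $N$ and proves the claim.

\smallskip
\emph{Step 3.} By \eqref{drop}, $a(R/8)\ge M/(1024R)$. Since $q(t)\ge t^{1/2}$, we conclude that $\Lambda\ge\frac{R^2}{64}\big(\frac M{1024R}\big)^{1/2}$. That is, $MR^3\le2^{22}\Lambda^2$.
\end{proof}

\section{Existence of White Dwarfs at Every Speed}
We first use \eqref{cond} to find radii at which Proposition \ref{prop: radius} applies.

\begin{lemma}\label{lem: good}
Assume \eqref{cond}. For every $\delta>0$ there are arbitrarily large $L$ such that
\begin{equation}\label{good}
|J(r)-J(L)|\le\delta L^{-2}\min(|r-L|,L)\qquad\text{for all }r\ge L/2 .
\end{equation}
\end{lemma}
\begin{proof}
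Choose a large $l$ with $lJ(l)\le\delta/36$. Consider the uncentered Hardy-Littlewood maximal function of $s\omega^2(s)1_{\{s\ge l\}}$. It exceeds $\lambda$ on a set of measure at most $3J(l)/\lambda$. Hence it is at most $4J(l)/l$ at some point $L\in[2l,3l]$. For $r\ge l$ we then have $|J(r)-J(L)|\le\min(4|r-L|/l,\,1)\,J(l)$, which implies \eqref{good}.
\end{proof}

In the next lemma we allow the mass to vary along with the speed.

\begin{lemma}\label{lem: path}
Assume \eqref{cond}. Let $(M_\tau,\kappa_\tau)$, $0\le\tau\le1$, be a continuous path in $(0,\infty)\times\real$ with $M_0<\Mch$ and $\kappa_0=0$. Let $\rho_0$ be the non-rotating star of mass $M_0$. Suppose that $B>\|\rho_0\|_\infty$ and that no solution with parameters on the path has $\|\rho\|_\infty=B$. Then there is a compact connected set of solutions, with parameters on the path and $\|\rho\|_\infty<B$, that contains $(\rho_0,0,\alpha_0)$ and a solution with parameters $(M_1,\kappa_1)$.
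\end{lemma}
\begin{proof}
Let $m=\min M_\tau$ and $K=1+\max|\kappa_\tau|$. We extend the path as a constant for $\tau>1$. Choose $L>R_0$ so that $mL^3>C_0$ and \eqref{good} holds with $\delta=\ep m/K^2$.

Let $Q=\{r\le L,\ |x_3|\le L\}$. Let $X$ be the space of continuous, axisymmetric functions on $Q$ that are even in $x_3$. We extend them by zero. For each $(\rho,\tau)$ there is a unique $\alpha$ such that
\begin{equation}\label{T}
u=U_\rho+\kappa_\tau^2j+\alpha\qquad\text{satisfies}\qquad\int_Qf(u)\,dx=M_\tau .
\end{equation}
Indeed, the integral increases from $0$ to $\infty$ with $\alpha$, and its derivative is positive wherever it is itself positive. This $\alpha$ is continuous in $(\rho,\tau)$, is $C^1$ in $\rho$, and is bounded on bounded sets. Hence $\T(\rho,\tau)=f(u)|_Q$ is continuous and compact. We define
$$\cO=\{(\rho,\tau)\ |\ \tau<1,\ \|\rho\|_\infty<B,\ u<0\text{ on }\pa Q\}.$$

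We claim that any fixed point with $u\le0$ on $\pa Q$ is a solution and satisfies $u<0$ on $\pa Q$. To see this, let $\Psi(r)=-\alpha-\kappa_\tau^2j(\min(r,L))$. The potential $U$ decreases in $r$ for $r\ge L$, and it decreases in $|x_3|$ for $|x_3|\ge L$. So $U-\Psi<0$ outside $Q$, and $(\rho,\Psi)$ is an equilibrium. By Lemma \ref{lem: oblate},
$$U(x)-\Psi(r)\le u(Le_1)\le0\qquad\text{for }|x|\ge L .$$
In particular $\rho$ is supported in $\overline{B_L}$. By \eqref{good}, condition \eqref{weak} holds with $R=L$. If $u(Le_1)=0$, Proposition \ref{prop: radius} would give $M_\tau L^3\le C_0$, which is false. Therefore $u(Le_1)<0$, and so $u<0$ on $\pa Q$.

It remains to check that $u<0$ for $r>L$. For $s\ge L$, the mass in $\{y_1\le0\}$ alone gives $-\pa_1U(se_1)\ge M_\tau/(16s^2)$. Hence
$$U(Le_1)-U(se_1)\ge\frac{M_\tau}{32L^2}\min(s-L,L)\ge\kappa_\tau^2\big(j(s)-j(L)\big).$$
Thus $u(x)\le u(re_1)\le u(Le_1)<0$ for $r\ge L$, by Lemma \ref{lem: vertical}. The claim is proven.

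By the claim, $(\rho_0,0)$ is the only fixed point in $\cO$ with $\tau=0$. The derivative of $\T(\cdot,0)$ there maps $\eta$ to $f'(u_0)(U_\eta+\gamma)$, where $\gamma$ is chosen to make the integral vanish. By (B), it does not have the eigenvalue $1$. By (C), the component of $(\rho_0,0)$ is not compact. Its closure is compact, and therefore contains a fixed point outside $\cO$. By the claim and the hypothesis on $B$, that point must have $\tau=1$.

Finally, on this closure $u$ varies continuously in $C^1(Q)$. So does $\rho=f(u)$. Hence we obtain a compact connected set in $C^1_c(\real^3)\times\real^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The second property is Lemma \ref{lem: density}. For the first, we apply Lemma \ref{lem: path} to the path $(M,\tau\kappa)$ with $B=C(M)+1$.

Suppose that $\omega$ is not compactly supported, so that $J>0$ everywhere. On the support of a solution we have $\kappa^2J(r)\le\Psi(r)\le U\le C(M)$. Therefore the distance $b$ from the support to the axis tends to infinity with $|\kappa|$. Lemmas \ref{lem: density} and \ref{lem: ring} then show that $\|U\|_\infty=O(b^{-1}\log b)$. So $\|\rho\|_\infty\le f(\|U\|_\infty)\to0$.

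Suppose instead that $\omega=0$ for $r\ge b$. If $R(\rho)\ge2b$, then \eqref{weak} is trivially true with $R=R(\rho)$. Hence $R(\rho)\le\max(2b,(C_0/M)^{1/3})$.
\end{proof}

The same lemma lets us pass the Chandrasekhar limit. Massive rotating white dwarfs were computed in \cite{OB}. See also \cite{FT}, where the angular momentum is prescribed.

\begin{theorem}\label{thm: mass}
Assume \eqref{cond} and $\omega\not\equiv0$. For every $M>0$ there exists $\kappa_M$ such that, for each $|\kappa|\ge\kappa_M$, there is a solution of mass $M$ and speed $\kappa$ that vanishes near the axis. It is joined to a non-rotating star by a compact connected set of solutions of varying mass.
\end{theorem}
\begin{proof}
Fix $0<M_0<\min(M,\Mch)$ and $b>0$ with $J(b)>0$. By Lemma \ref{lem: ring} and \eqref{rhoU}, there exists $B>C(M_0)$ such that every equilibrium with mass in $[M_0,M]$ that vanishes for $r<b$ has $\|\rho\|_\infty<B$. Define $\kappa_M$ by $\kappa_M^2J(b)=2\pi B+M$.

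Consider a solution with mass in $[M_0,M]$, $|\kappa|\ge\kappa_M$ and $\|\rho\|_\infty\le B$. For $r\le b$ it satisfies $U\le2\pi B+M\le\kappa^2J(r)\le\Psi(r)$. So it vanishes there, and $\|\rho\|_\infty<B$. Therefore Lemma \ref{lem: path} applies to the polygonal path from $(M_0,0)$ through $(M_0,\kappa)$ to $(M,\kappa)$.
\end{proof}

We conclude this section by showing that no weaker condition at infinity would suffice in Theorem \ref{thm: main}.

\begin{theorem}\label{thm: sharp}
Let $0<M<\Mch$. Suppose that $s\omega^2(s)\in L^1(0,\infty)$ but $\liminf_{r\to\infty}rJ(r)>0$. Then there is a continuous function $\chi:[0,\infty)\to(0,1]$, equal to $1$ for large $r$, such that for the profile $\chi\omega$ the speeds, the densities and the supports are all bounded on $\K$.
\end{theorem}
\begin{proof}
Choose $c>0$ and $b>1$ such that $J(r)\ge2c/r$ for $r\ge b$ and $J(b)\le c/(8R_0)$. Let $\chi$ equal $\delta$ on $[0,b]$, equal $1$ on $[b+1,\infty)$, and be linear in between. Let $j_\delta$ and $J_\delta$ correspond to the profile $\chi\omega$. For small $\delta>0$ we have
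$$J_\delta(0)\le\frac c{4R_0},\qquad J_\delta(r)\ge J(r+1)\ge\frac cr\quad\text{for }r\ge b .$$
The open set
$$\cN=\Big\{(\rho,\kappa,\alpha)\ \Big|\ \alpha<-\frac M{2R_0},\ \ \sup_x|x|\,|U_\rho(x)|<2M\Big\}$$
contains $(\rho_0,0,\alpha_0)$.

Consider a solution in $\overline\cN$. Since $\Psi\ge0$, we have $\kappa^2J_\delta(0)\le|\alpha|$. Hence
$$\Psi(r)=|\alpha|-\kappa^2j_\delta(r)\ge|\alpha|\,J_\delta(r)/J_\delta(0).$$
For $r\ge b$ this gives $\Psi\ge2M/r\ge U$, so $R(\rho)\le b$. On the support it gives $C(M)\ge\Psi\ge4R_0|\alpha|/b$. Also $\kappa^2\le b|\alpha|/c$. Thus $R(\rho)$, $\alpha$, $\kappa$ and $\|\rho\|_\infty$ are bounded, uniformly in $\delta$.

Take any sequence of such solutions with $\delta\to0$. Then $\kappa^2j_\delta\to0$ uniformly on $[0,b]$, while $U+\alpha\le0$ for $r\ge b$. By the Arzel\`a-Ascoli theorem, a subsequence of $(\rho,\alpha)$ converges uniformly to a non-rotating solution of mass $M$. The limit must be $(\rho_0,\alpha_0)$. Because the supports are bounded, the subsequence eventually lies in $\cN$. So for small $\delta$ there is no solution on $\pa\cN$, and $\K\subset\cN$.
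\end{proof}

\section{White Dwarfs under Uniform Rotation}
In this section $\omega\equiv1$, $\kappa\ge0$, and $0<M<\Mch$ is fixed. Let $\rho\in C_c(\real^3)$ be axisymmetric and even in $x_3$, with mass $M$. Let $R$ be the largest value of $r$ on its support. We call $(\rho,\kappa,\alpha)$ a \emph{uniformly rotating star} if
\begin{equation}\label{unif}
\rho=f(u)\ \text{ on }\{r\le R\},\qquad\text{where } u=U+\tfrac12\kappa^2r^2+\alpha .
\end{equation}
Such a star solves the steady Euler-Poisson equations. Since $u\le0$ on $\{r=R\}$, we have $\rho\in C_c^1$ and hence $u\in C^2$. For the same reason the star is an equilibrium with $\Psi=-\alpha-\frac12\kappa^2\min(r,R)^2$. So the results of Sections 3 and 4 apply.

In particular, $u(Re_1)=0$ and $\pa_ru(Re_1)\le0$. We say that the star is \emph{at break-up} if $\pa_ru(Re_1)=0$, that is, if $\kappa^2R=-\pa_rU(Re_1)$. The precise form of Theorem \ref{thm: informal} is as follows.

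\begin{theorem}\label{thm: uniform}
There is a compact connected set $\K_u\subset C^1_c(\real^3)\times\real^2$ of uniformly rotating stars of mass $M$ such that
\begin{enumerate}
\item $(\rho_0,0,\alpha_0)\in\K_u$.
\item Every density in $\K_u$ is a convex nonincreasing function of $r^2$ for each fixed $x_3$.
\item $\K_u$ contains a star at break-up. For this star, $(R,0)$ is a nondegenerate saddle point of $u$ in the $(r,x_3)$-plane, so that the surface has an edge along the equator.
\end{enumerate}
\end{theorem}

We write $\xi=r^2$. An axisymmetric function $F$ satisfies $\pa_1\pa_2F=4x_1x_2F_{\xi\xi}$, so convexity in $\xi$ is governed by the operator $A_2$. The first assertion below excludes a neutral mode of bar type. It agrees with the computations of James \cite{Ja}, who found no such bifurcation for white dwarfs.

\begin{lemma}\label{lem: convex}
No uniformly rotating star has $\|A_2\|=1$. If $\|A_2\|<1$, then $\rho$ is convex and nonincreasing in $\xi$, and
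\begin{equation}\label{convex}
u_{\xi\xi}\ge\frac{3M}{4(|x|+R)^5}\qquad\text{for }r>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $V=\pa_1\pa_2U=\pa_1\pa_2u$. Because $f''$ is unbounded near $0$, we approximate. Let $f_n$ be the convolution of $f$ with a nonnegative mollifier supported in $(1/n,2/n)$. It is smooth and convex, and it vanishes for $t\le1/n$. Let $\rho_n=f_n(u)$ for $r\le R$ and $\rho_n=0$ elsewhere. Then $\rho_n\in C^2_c$ and $\rho_n\to\rho$ in $C^1$. Hence $\Gamma_2(\pa_1\pa_2\rho_n)\to V$ uniformly in $\Omega_2$. On $\{\rho>0\}$, which contains the support of $\rho_n$, we have
\begin{equation}\label{d12}
\pa_1\pa_2\rho_n=f_n'(u)V+f_n''(u)\,x_1x_2\,(\pa_ru/r)^2 .
\end{equation}
The last term is nonnegative in $\Omega_2$. By Fatou's lemma,
$$V-\Gamma_2(\beta V)\ge\Gamma_2\Big(1_{\{\rho>0\}}f''(u)\,x_1x_2\,(\pa_ru/r)^2\Big)>0\qquad\text{in }\Omega_2 .$$
The strict inequality holds because $\pa_r\rho\not\equiv0$. So $\|A_2\|\ne1$ by Lemma \ref{lem: A}(i).

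If $\|A_2\|<1$, then $V\ge0$ in $\Omega_2$ by Lemma \ref{lem: A}(ii). By \eqref{d12}, $\pa_1\pa_2\rho_n\ge0$ in $\Omega_2$. Thus each $\rho_n$ is convex in $\xi$, and so is $\rho$. Since $\rho$ has compact support, it is nonincreasing in $\xi$. Finally, \eqref{Gamma} and an integration by parts give
$$\Gamma_2(\pa_1\pa_2\rho_n)(x)\ge\frac{12x_1x_2}{(|x|+R)^5}\int_{\Omega_2}y_1y_2\,\pa_1\pa_2\rho_n\,dy=\frac{3x_1x_2}{(|x|+R)^5}\int_{\real^3}\rho_n\,dy .$$
Letting $n\to\infty$, we obtain \eqref{convex}.
\end{proof}

Let $\cS$ be the set of uniformly rotating stars of mass $M$ with $\|A_2\|<1$. It contains $(\rho_0,0,\alpha_0)$, because for a radial density $\|A_2\|=\|A_3\|<1$ by Lemma \ref{lem: oblate}.

\begin{lemma}\label{lem: compact}
The radii are bounded on $\cS$, and $\cS$ is compact in $C^1_c(\real^3)\times\real^2$.
\end{lemma}
\begin{proof}
At $Re_1$ we have $u=0$ and $u_\xi\le0$. So \eqref{convex} implies
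\begin{equation}\label{lower}
u(re_1)\ge\frac{3M}{256R^5}(R^2-r^2)^2\qquad\text{for }0\le r\le R .
\end{equation}
In particular $u(\frac R2e_1)\ge M/(160R)$.

Next we estimate $\pa_3U$ on the cylinder $r=R/2$. The mass in $\{r\le R/4\}$ contributes at most $16M/R^2$. Elsewhere $\rho(y)\le\zeta(y_3)$, where $\zeta(y_3)=\rho(R/4,0,y_3)$. By the monotonicity in $r$, we have $\int\zeta\,dy_3\le16M/(\pi R^2)$. The integral of $|x_3-y_3|/|x-y|^3$ over a horizontal plane equals $2\pi$. So the remaining mass contributes at most $32M/R^2$.

It follows that $u\ge M/(320R)$ for $r=R/2$ and $|x_3|\le cR$, with an absolute constant $c>0$. Hence $\rho\ge(M/(320R))^{3/2}$ on the solid cylinder $\{r\le R/2,\ |x_3|\le cR\}$. Since the total mass is $M$, this bounds $MR^3$ by an absolute constant.

The densities are bounded by Lemma \ref{lem: density}. At a maximum point of $\rho$ we have $0\ge\Delta u=2\kappa^2-4\pi\rho$, which bounds $\kappa$. Then $u(Re_1)=0$ bounds $\alpha$. Since $\nabla\rho=\beta\nabla u$, the densities are bounded in $C^1$. So any sequence in $\cS$ has a subsequence along which $\kappa$, $\alpha$ and $R$ converge and $\rho$ converges uniformly. The same identity shows that $\rho$ converges in $C^1$. The limit is a uniformly rotating star with $\|A_2\|\le1$. It belongs to $\cS$ by Lemma \ref{lem: convex}.
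\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
Choose $L$ larger than all the radii in $\cS$, and define $Q$ and $X$ as in Lemma \ref{lem: path}. Since $(\rho,\kappa)$ determines $\alpha$, we may regard $\cS$ as a compact subset of $X\times[0,\infty)$.

For a star in $\cS$, the function $u(re_1)$ is strictly convex in $r^2$ by \eqref{convex}. So it has a unique minimum point $b$ on $[0,L]$, and $b$ depends continuously on the star. If the star is at break-up, then $b=R$. Otherwise $b>R$ and $u(re_1)<0$ for $R<r\le b$. By Tietze's theorem we extend $b$ to a continuous function from $X\times[0,\infty)$ to $[0,L]$.

We now define
$$\T(\rho,\kappa)=f(\tilde u)|_Q,\qquad\tilde u=U_\rho+\tfrac12\kappa^2\min(r,b(\rho,\kappa))^2+\alpha,$$
where $\alpha$ is chosen as in \eqref{T} to make the mass equal to $M$. This map is continuous and compact, and for $\kappa=0$ it is the map of Lemma \ref{lem: path} at $\tau=0$. Let $\cO$ be the open set on which
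$$\|A_2\|<1\qquad\text{and}\qquad\tilde u<0\ \text{ on }\ \pa Q\cup(Q\cap\{r\ge b\}).$$

The fixed points in $\cO$ are exactly the stars in $\cS$ that are not at break-up. Indeed, a fixed point in $\cO$ has its support in $\{r<b\}$, where $\tilde u=u$. It satisfies \eqref{unif} also for $|x_3|>L$, since $U$ decreases in $|x_3|$ there. So it belongs to $\cS$, and $u(be_1)<0$ shows that it is not at break-up. Conversely, consider a star in $\cS$ that is not at break-up. By Lemma \ref{lem: vertical}, the function $\tilde u$ formed with its own constant $\alpha$ is negative for $r>R$ and for $|x_3|>R$. So the star is a fixed point in $\cO$.

The only fixed point in $\cO$ with $\kappa=0$ is $\rho_0$. By (B) and (C), its component is not compact. Let $\K_u$ be the closure of this component in $\cS$. It is compact and connected, so it contains a point that is not a fixed point in $\cO$. That point is a star at break-up. Property (2) follows from Lemma \ref{lem: convex}.

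At the point $Re_1$ of the star at break-up we have $u_\xi=0$, so $\pa_r^2u=4R^2u_{\xi\xi}>0$. By evenness, $\pa_r\pa_3u=0$ there. Finally \eqref{Z} and \eqref{G} show that $-\pa_3U(R,0,x_3)\ge cx_3$ for small $x_3>0$ and some $c>0$. Hence $\pa_3^2u(Re_1)<0$, and the saddle is nondegenerate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} G. Auchmuty, The global branching of rotating stars, \emph{Arch. Rational Mech. Anal.} 114 (1991), 179--194.

\bibitem{AB} J. F. G. Auchmuty and R. Beals, Variational solutions of some nonlinear free boundary problems, \emph{Arch. Rational Mech. Anal.} 43 (1971), 255--271.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CL} S. Chanillo and Y. Y. Li, On diameters of uniformly rotating stars, \emph{Comm. Math. Phys.} 166 (1994), 417--430.

\bibitem{CW} S. Chanillo and G. S. Weiss, A remark on the geometry of uniformly rotating stars, \emph{J. Differential Equations} 253 (2012), 553--562.

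\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, \emph{Comm. Pure Appl. Math.} 59 (2006), 330--343.

\bibitem{FT2} A. Friedman and B. Turkington, The oblateness of an axisymmetric rotating fluid, \emph{Indiana Univ. Math. J.} 29 (1980), 777--792.

\bibitem{FT} A. Friedman and B. Turkington, Existence and dimensions of a rotating white dwarf, \emph{J. Differential Equations} 42 (1981), 414--437.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{Ja} R. A. James, The structure and stability of rotating gas masses, \emph{Astrophys. J.} 140 (1964), 552--582.

\bibitem{JM} J. Jang and T. Makino, On rotating axisymmetric solutions of the Euler-Poisson equations, \emph{J. Differential Equations} 266 (2019), 3942--3972.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

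\bibitem{Li} Y. Y. Li, On uniformly rotating stars, \emph{Arch. Rational Mech. Anal.} 115 (1991), 367--393.

\bibitem{Lic} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{LY} E. H. Lieb and H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, \emph{Comm. Math. Phys.} 112 (1987), 147--174.

\bibitem{OB} J. P. Ostriker and P. Bodenheimer, Rapidly rotating stars. II. Massive white dwarfs, \emph{Astrophys. J.} 151 (1968), 1089--1098.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} 7 (1971), 487--513.

\bibitem{SW1} W. A. Strauss and Y. Wu, Rapidly rotating stars, \emph{Comm. Math. Phys.} 368 (2019), 701--721.

\bibitem{SW} W. A. Strauss and Y. Wu, Rapidly rotating white dwarfs, \emph{Nonlinearity} 33 (2020), 4783--4798; arXiv:1907.13155.

\bibitem{Wu} Y. Wu, Global continuation and the theory of rotating stars, \emph{Quart. Appl. Math.} 78 (2020), 147--159; arXiv:2306.11178.

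\end{thebibliography}
\end{document}
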